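\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{\mathrm{Li}_2}
\begin{document}
\title{The branching ratio $R_b$ in the littlest Higgs model at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the two-loop QCD correction to the contribution of the top quark $t$ and the vector-like quark $T$ to $R_b$ in the littlest Higgs (LH) model, in the limit $m_W\to0$ at fixed $G_F$. The result is given in closed form, is exact in the quark masses and mixing, and holds for any number of singlet top partners. For $M_T=1.5$--$3$ TeV it reduces the shift of $R_b$ by 15--20\%. We prove that the shift stays negative, and that the one-loop relation $\delta g_L^b=\delta\rho/3$ is violated by at most a fraction $\alpha_s/2\pi$.
\end{abstract}

\newpage
\noindent{\bf I. Introduction}

The ratio $R_b=\Gamma(Z\to b\bar b)/\Gamma(Z\to{\rm hadrons})$ is insensitive to corrections that treat all quarks alike, and so it isolates new physics coupled to the third generation. It is now measured to $0.3\%$, and a precision near $10^{-4}$ is foreseen at a future $Z$ factory [1].

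Little Higgs models contain such new physics, because they cancel the quadratic divergence of the top loop with a heavy quark $T$ that mixes with the top quark. Yue and Wang [2] studied $R_b$ at one loop in the LH model [3,4] and derived allowed ranges for its parameters $f$, $c'$ and $x_L$. The version with T-parity [5] was treated at one loop in Refs. [6,7]. The one-loop vertex for a general singlet top partner is known [8,9], and so is its proportionality to the correction to the $\rho$ parameter [10]. The one-loop $Z$ penguin of the full LH model was obtained in Ref. [11].

Less is known at two loops. The QCD correction to the top loop has been calculated in the standard model (SM) [12], and in two-doublet and supersymmetric models [13]. In those models the $Z$ boson does not connect quarks of different mass, whereas the $Zt\bar T$ vertex gives the leading effect of a top partner. The two-loop anomalous dimensions of the SM effective field theory [14] have recently been used to reach next-to-leading logarithmic accuracy in electroweak observables [15]. That method determines the logarithms of $M_T/m_t$ at order $1/M_T^2$. It does not give the two-loop constants or the higher powers of the mixing and of $m_t^2/M_T^2$.

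In this paper we calculate the whole correction of order $\alpha_sG_Fm^2$ from the top sector, where $m$ stands for $m_t$ or $M_T$. To our knowledge the vertex function for unequal masses, Eq. (\ref{h1}), and the bounds (\ref{b1}) and (\ref{b2}) are new. We use three older tools: the gaugeless limit [16], four-dimensional angular integration [17], and the simple form of the quark propagator in the Landau gauge [18].

Section II recalls what we need of the LH model. Section III separates the effects of the new bosons from those of the top sector. The two-loop vertex is calculated in section IV. In section V we relate it to the $\rho$ parameter and bound it. Section VI contains the discussion and conclusions, and the integrals and inequalities are worked out in the appendices.

\vspace{.5cm}\noindent{\bf II. Littlest Higgs model}

The LH model is an $SU(5)/SO(5)$ non-linear $\sigma$ model with decay constant $f$, in which $[SU(2)\times U(1)]^2$ is gauged [3,4]. Its new particles are the gauge bosons $W'$, $Z'$ and $B'$ with mixing parameters $c$ and $c'$, a scalar triplet $\Phi$, and an $SU(2)$ singlet quark $T$ of charge $2/3$. The top sector has two couplings $\lambda_{1,2}$. With $x_L=\lambda_1^2/(\lambda_1^2+\lambda_2^2)$ and $v=(\sqrt2G_F)^{-1/2}$, the sine of the left-handed $t$--$T$ mixing angle and the mass ratio are, at lowest order,
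\begin{equation}
s_L=x_L\frac vf,\qquad \frac{M_T^2}{m_t^2}=\frac{f^2}{v^2x_L(1-x_L)} .\label{lo}
\end{equation}
We do not use these expansions until the end of the calculation.

It costs nothing to allow any number of singlets. Let $u_i$ be the mass eigenstates of charge $2/3$, with masses $m_i\ge m_t$. We neglect $m_b$ and the mixing with the light generations. The doublet partner of $b_L$ is
\begin{equation}
t_L^0=\sum_iV_iu_{iL},\qquad w_i=|V_i|^2,\qquad\sum_iw_i=1 .
\end{equation}
In the LH model $w_T=s_L^2$ and $w_t=1-s_L^2$. All right-handed quarks are singlets. Therefore $SU(2)$ invariance ties the coupling of the Goldstone boson $G^\pm$ of the $W$ to the mass term of $t^0_L$:
\begin{equation}
{\cal L}\supset-\Big(\bar t_L^0-\frac{\sqrt2}{v}G^-\bar b_L\Big)\psi_R+{\rm h.c.},\qquad
\psi_R=\sum_iV_im_iu_{iR}.\label{yuk}
\end{equation}
The gluon couplings are diagonal in $i$, and QCD renormalizes all entries of the mass matrix by the same factor. The $w_i$ are thus not renormalized by QCD.

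\vspace{.5cm}\noindent{\bf III. New bosons and the branching ratio $R_b$}

1. Corrections of new physics to $R_b$

We write the $Z$ couplings in units of $e/S_WC_W$, so that at tree level $g_L^q=T_3-QS_W^2$ and $g_R^q=-QS_W^2$. The measured and SM values of $R_b$ are [19]
\begin{equation}
R_b^{\rm exp}=0.21629\pm0.00066,\qquad R_b^{SM}=0.21588\pm0.00009 .
\end{equation}
Each width is proportional to $(g_L^q)^2+(g_R^q)^2$. A shift of $g_L^b$ alone changes $R_b$ by $2R_b(1-R_b)g_L^b/[(g_L^b)^2+(g_R^b)^2]$ times that shift. With $g_L^b=-0.4211$, $g_R^b=0.0774$ and the effective mixing angle $s_{\rm eff}^2=0.2315$,
\begin{equation}
\delta R_b=0.039\,\delta s_{\rm eff}^2-0.778\,(\delta g+\delta g^X)+\delta R_b^A .\label{Rb}
\end{equation}
Here $\delta g$ is the shift of $g_L^b$ from loops of the quarks $u_i$ with the SM bosons, relative to the SM. The term $\delta g^X$ collects the non-universal loop effects that involve the new bosons. The last term comes from two-gluon triangle diagrams.

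2. The extra gauge bosons and the scalars

For the anomaly-free $U(1)$ charges, $W'$, $Z'$ and $B'$ couple to the light fermions through multiples of the SM isospin and hypercharge currents [4]. Their tree-level effects are then universal [20]: they rescale all $Z$ couplings by a common factor, which cancels in $R_b$, and they shift $s^2_{\rm eff}$. The same holds for the triplet vacuum expectation value and for the oblique corrections. The value $s^2_{\rm eff}=0.23150\pm0.00016$ agrees with the SM [19], so $|\delta s^2_{\rm eff}|\lesssim3.5\times10^{-4}$. The first term of Eq. (\ref{Rb}) is therefore below about $1.4\times10^{-5}$ for all values of $f$, $c$ and $c'$ that are compatible with this measurement.

With T-parity, $b_L$ has no top-Yukawa coupling to a single T-odd scalar and a T-even quark. Loops of the T-odd fermions are flavour universal if their masses are [6]. In that case $\delta g^X$ is absent at the order considered here. Without T-parity, $\delta g^X$ is of order $G_Fm_t^2v^2/f^2$, and the $Z$ penguin depends on the cutoff already at one loop [11]. We do not recalculate this term.

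\vspace{.5cm}\noindent{\bf IV. The two-loop corrections of the quarks $t$ and $T$ to $R_b$}

1. Reduction to one skeleton diagram

The terms of order $G_Fm^2$ follow from the gaugeless limit [16]. The $Z$ is an external field of zero momentum, and $G^\pm$ is massless. The result is the coefficient of the local operator $Z_\mu\bar b_L\gamma^\mu b_L$. Since this current is conserved in massless QCD, the usual final-state corrections multiply it as they do at tree level.

Let $N_B$ be the baryon number, and write
\begin{equation}
T_3-S_W^2Q=K+(\tfrac12-S_W^2)Q-N_B,\qquad K=T_3-\tfrac12Q+N_B .
\end{equation}
The charges $Q$ and $N_B$ are unbroken, so their vertex corrections cancel against the wave-function renormalization. The charge $K$ vanishes for $b_L$, for $G^\pm$ and for all singlets of charge $2/3$, and it equals $1/2$ for $t_L^0$. Only one diagram is left at one loop. The incoming $b_L$ emits a Goldstone boson and becomes $\psi_R$, which propagates into $t_L^0$ and meets the $Z$. The same steps then occur in reverse order.

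We use Euclidean momenta, with $S_i(k)=(-i\slashed k+m_i)/(k^2+m_i^2)$ and $\int_k=\int d^4k/(2\pi)^4$. The Goldstone boson carries momentum $k$, and we set $x=k^2$. The mixed propagator is
\begin{equation}
\langle t_L^0\bar\psi_R\rangle=F(x)P_L,\qquad F(x)=\sum_i\frac{w_im_i^2}{x+m_i^2}.
\end{equation}
We write the whole top-sector correction to $g_L^b$ as $N/(16\pi^2v^2)$. The one-loop diagram equals $\frac12(2/v^2)\int_kF^2/x$, so that
\begin{equation}
N_{\rm 1\,loop}=\int_0^\infty dx\,F(x)^2 .
\end{equation}

The quark line has four segments: the incoming $b$, two internal quarks and the outgoing $b$. Attaching a gluon gives eight two-loop diagrams, apart from the self-energies of the external legs. We call the gluon momentum $q=k-l$ and define
\begin{equation}
y=l^2,\qquad a=\frac{g_s^2C_F}{16\pi^2}=\frac{\alpha_s}{3\pi},\qquad
D(x,y)=\sum_i\frac{w_im_i^2}{(x+m_i^2)(y+m_i^2)} .
\end{equation}
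The gluon propagator is taken in the Landau gauge,
\begin{equation}
\frac{r(q^2)}{q^2}P_{\alpha\beta},\qquad P_{\alpha\beta}=\delta_{\alpha\beta}-\frac{q_\alpha q_\beta}{q^2},\qquad
r(q^2)=\frac{q^2}{q^2+m_g^2}\,\frac{\Lambda^2}{q^2+\Lambda^2}.
\end{equation}
With a single gluon QCD acts as an abelian theory, so the factor $r$ preserves the Ward identities. It makes all integrals converge in four dimensions. We take $m_g\to0$ and $\Lambda\to\infty$ at the end. The angular averages that we need are listed in appendix A.

2. Gluons that do not cross the $Z$ vertex

Write the inverse propagator of a quark with bare mass $m_0$ as $i\slashed k(1+\Sigma_V)+m_0(1+\Sigma_S)$. Then
\begin{equation}
\Sigma_S=3g_s^2C_F\int_l\frac{r(q^2)}{q^2(y+m^2)},\qquad
\Sigma_V=\frac{g_s^2C_F}{x}\int_l\frac{r(q^2)\,\Omega}{q^2(y+m^2)},
\end{equation}
where $\Omega=k\cdot l+2(k\cdot q)(l\cdot q)/q^2$. The angular average of $\Omega/q^2$ vanishes, so only the difference $r(q^2)-r(y)$ contributes to $\Sigma_V$. For $l\gg k$ this difference is $-2k\cdot l\,r'(y)$, and $\Omega\to3k\cdot l$. That region gives
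\begin{equation}
-\frac{3a}2\int dy\,\frac{y\,r'(y)}{y+m^2}.
\end{equation}
For an internal quark only $y\sim\Lambda^2$ matters, and $\Sigma_V=3a/2$. For the massless external quark at $k=0$ the integral covers all $y$, and it vanishes because $r(0)=r(\infty)=0$. The external legs thus need no QCD renormalization.

The scalar part is $\Sigma_S={\rm const}-3a(1+m^2/x)\ln(1+x/m^2)$. The mass function $M(x)=m_0(1+\Sigma_S)/(1+\Sigma_V)$ equals the pole mass at $x=-m^2$, so
\begin{equation}
M_i(x)=m_i\Big[1-3a\Big(1+\frac{m_i^2}x\Big)\ln\Big(1+\frac x{m_i^2}\Big)\Big].\label{mass}
\end{equation}
From now on the $m_i$ are pole masses.

A gluon joining an external $b$ to the adjacent internal quark adds to $F$ the term
\begin{equation}
-g_s^2C_F\int_l\frac{r(q^2)D(x,y)}{q^4}\,(\slashed k\gamma^\beta+\gamma^\beta\slashed l)\,\slashed q\gamma^\alpha P_{\alpha\beta}.
\end{equation}
The Dirac structure equals $[\slashed k,\slashed l]-3q^2$, and the commutator integrates to zero. The diagram therefore multiplies the Yukawa coupling of $u_i$ by $1+\Sigma_S$. By Eq. (\ref{yuk}) that coupling is the bare mass, so it becomes $m_0(1+\Sigma_S)=(1+\Sigma_V)M$. The chirality-flipping part of the dressed propagator is $M/[(1+\Sigma_V)(x+M^2)]$, and the factors $1+\Sigma_V$ cancel. The four diagrams of this class simply replace $F$ by
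\begin{equation}
\widetilde F(x)=\sum_i\frac{w_iM_i(x)^2}{x+M_i(x)^2}
=F(x)-6a\sum_i\frac{w_im_i^2}{x+m_i^2}\ln\Big(1+\frac x{m_i^2}\Big)+O(a^2).\label{Ft}
\end{equation}

3. Gluons that cross the $Z$ vertex

In the other four diagrams the gluon is emitted before the $Z$ vertex and absorbed after it. The quark at the vertex has momentum $l$. The sum of the emissions from the internal quark and from the external $b$ is $-i\Gamma^\alpha$ times the gluon coupling $ig_s$, where
\begin{equation}
\Gamma^\alpha=D\,(\slashed l\gamma^\alpha+\gamma^\alpha\slashed k)-\frac{F(y)}{q^2}\,\slashed q\gamma^\alpha .
\end{equation}
It obeys the Ward identity $q_\alpha\Gamma^\alpha=-F(x)$. The absorption amplitude $\bar\Gamma^\alpha$ has the Dirac matrices in reverse order. For directions $\alpha$ transverse to $q$,
\begin{equation}
\Gamma^\alpha=2D\,l^\alpha+\Big(D+\frac{F(y)}{q^2}\Big)\gamma^\alpha\slashed q .
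\end{equation}
The last term is a multiple of $\sigma^{\alpha\beta}q_\beta$. The integrated vertex is proportional to $\gamma^\mu$, and we can extract its coefficient with $\frac1{16}{\rm tr}[\gamma_\mu\cdots]$. Since $\gamma_\mu\sigma^{\alpha\beta}\gamma^\mu=0$ in four dimensions, the last term drops out:
\begin{equation}
\frac1{16}{\rm tr}\big[\gamma_\mu\bar\Gamma^\alpha\gamma^\mu\Gamma^\beta\big]P_{\alpha\beta}
=4D^2\,\frac{xy-(k\cdot l)^2}{q^2}.
\end{equation}
This expression, multiplied by $g_s^2C_F\int_l r/q^2$, takes the place of $F^2$ in the one-loop integral. The result converges absolutely at $r=1$. We take the angular average and use the symmetry of $D$ to restrict to $y<x$. The sum of all diagrams is then
\begin{equation}
N=\int_0^\infty dx\,\widetilde F(x)^2+3a\int_0^\infty dx\int_0^xdy\,\frac{y(x+y)}{x}\,D(x,y)^2 .\label{master}
\end{equation}

4. The result

The integrals are elementary apart from one dilogarithm, and they are done in appendix B. We find
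\begin{equation}
N=\sum_{i,j}w_iw_j\big[h_0(m_i^2,m_j^2)+a\,h_1(m_i^2,m_j^2)\big].
\end{equation}
The functions are symmetric. For $A\ge B$, with $z=B/A$, $L=\ln(A/B)$ and $\zeta_2=\pi^2/6$, they are $h_0=BL/(1-z)$ and
\begin{equation}
\boxed{\,h_1=3A\Big[(1-z)\Li(1-z)-\zeta_2(1+z)+\frac{zL}{1-z}-\frac{z(2-z+z^2)L^2}{2(1-z)^2}\Big]\,}\label{h1}
\end{equation}
For equal masses $h_0=A$ and $h_1=-\pi^2A$. The SM value is thus $N=m_t^2(1-\pi\alpha_s/3)$, in agreement with Ref. [12].

Now subtract the SM value and keep a single partner. With $z=m_t^2/M_T^2$ and $\epsilon_t=m_t^2/(16\pi^2v^2)$,
\begin{align}
\delta g=\epsilon_t\Big\{&2s_L^2(1-s_L^2)\Big[\frac L{1-z}-1+\frac{\alpha_s}{3\pi}\Big(\frac{h_1(M_T^2,m_t^2)}{m_t^2}+\pi^2\Big)\Big]\nonumber\\
&+s_L^4\Big(\frac1z-1\Big)\Big(1-\frac{\pi\alpha_s}3\Big)\Big\}.\label{dg}
\end{align}
At $\alpha_s=0$ this is the $G_Fm^2$ part of the known one-loop vertex [6,8]. For $M_T\gg m_t$ the square bracket becomes
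\begin{equation}
L-1-\frac{\alpha_s}\pi(L^2+1).\label{asy}
\end{equation}
The $L^2$ term provides a check at unequal masses. It is what one obtains by replacing $m_t^2L$ with the integral of the running mass $\bar m_t^2(\mu)$ over $\ln\mu^2$ between the two thresholds.

Equation (\ref{lo}) holds for running masses at a common scale. Let $L_0=\ln[f^2/(v^2x_L(1-x_L))]$. The relation $m_i=\bar m_i(\mu)[1+a(4+3\ln(\mu^2/m_i^2))]$ gives $L=L_0(1-2\alpha_s/\pi)$. In terms of the parameters of the model, and at order $v^2/f^2$,
\begin{align}
\delta g=\epsilon_t\,x_L^2\frac{v^2}{f^2}\Big\{&2(L_0-1)-\frac{2\alpha_s}\pi(L_0+1)^2\nonumber\\
&+\frac{x_L}{1-x_L}\Big[1-\frac{\alpha_s}\pi\Big(2L_0+\frac{\pi^2}3\Big)\Big]\Big\}.\label{fx}
\end{align}

5. The triangle diagrams and the size of the corrections

There is one more two-loop QCD effect of $T$, which is of order $\alpha_s^2$ and has no factor $G_Fm^2$. The axial $Z$ current can reach the final quarks through a quark triangle and two gluons. In the SM this multiplies the axial part of $\Gamma(Z\to b\bar b)$ by
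\begin{equation}
1+\Big(\frac{\alpha_s}{\pi}\Big)^2\Big[\ln\frac{m_Z^2}{m_t^2}-\frac{37}{12}+O\Big(\frac{m_Z^2}{m_t^2}\Big)\Big],
\end{equation}
and it cancels in the sum over $u,d,s,c$ [21]. Only one quark $u_i$ circulates in the triangle, and its axial coupling is $w_i$ times that of the SM top quark. Hence $\ln m_t^2$ is replaced by $\sum_iw_i\ln m_i^2$, and
\begin{equation}
\delta R_b^A=-\frac{R_b(1-R_b)(g_L^b-g_R^b)^2}{2[(g_L^b)^2+(g_R^b)^2]}\Big(\frac{\alpha_s}\pi\Big)^2s_L^2L
=-0.115\Big(\frac{\alpha_s}\pi\Big)^2s_L^2L .\label{tri}
\end{equation}

Table 1 evaluates Eqs. (\ref{dg}) and (\ref{tri}) for $m_t=172.5$ GeV, which gives $\epsilon_t=3.11\times10^{-3}$. We use $\alpha_s=0.095$, a value appropriate to the scale $\sqrt{m_tM_T}$. The two-loop vertex correction removes 15--20\% of the one-loop shift, and the triangle diagrams restore about 2\%.

\begin{table}[htb]
\begin{center}
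\begin{tabular}{ccc|ccc}
$M_T$ (TeV)&$s_L$&$x_L$&one loop&one and two loops&$\delta R_b^A$\\\hline
1.5&0.115&0.5&$-24.5$&$-20.4$&$-0.6$\\
1.5&0.230&0.8&$-132$&$-113$&$-2.4$\\
3.0&0.0575&0.5&$-8.3$&$-6.6$&$-0.2$\\
3.0&0.115&0.8&$-42.6$&$-34.9$&$-0.8$
\end{tabular}
\caption{The vertex contribution $-0.778\,\delta g$ and the triangle contribution to $\delta R_b$, in units of $10^{-5}$, in the gaugeless limit. The inputs are $M_T$ and $s_L$. The value of $x_L$ is that given by Eq. (\ref{lo}).}
\end{center}
\end{table}

\vspace{.5cm}\noindent{\bf V. The $\rho$ parameter and bounds on the correction to $R_b$}

1. The $\rho$ parameter at two loops

Let $\Pi_{ij}$ be the correlator of the left-handed current $\bar u_i\gamma^\mu u_j$ at zero momentum. We include the $b$ quark among the indices, and set $\eta_i=w_i$ and $\eta_b=-1$. Then $\Delta\rho$ is proportional to $\sum\eta_i\eta_j\Pi_{ij}$, so each side of the quark loop carries the propagator
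\begin{equation}
\sum_i\eta_i\frac{-i\slashed k}{x+m_i^2}=i\slashed k\,\frac{F(x)}x .
\end{equation}
We write $\Delta\rho=3N_\rho/(16\pi^2v^2)$. The one-loop trace is $8F^2/x$, and it gives $N_\rho=\int dx\,F^2$, with the normalization of the SM result. The self-energies replace $F$ by $(1-\Sigma_V)\widetilde F$.

When the gluon joins the two sides of the loop, each side gives
\begin{equation}
E\,\slashed l\gamma^\alpha\slashed k+D\gamma^\alpha,\qquad E=\frac1{xy}-\sum_i\frac{w_i}{(x+m_i^2)(y+m_i^2)},
\end{equation}
or the same expression in reverse order. The trace $8F^2/x$ is then replaced by
\begin{equation}
2g_s^2C_F\int_l\frac{r(q^2)}{q^2}\Big\{E^2\big[16(k\cdot l)^2-4xy\big]-8ED\,\Omega+12D^2\Big\}.
\end{equation}
After the angular average the integral converges at $r=1$, and
\begin{equation}
N_\rho=(1-3a)\int_0^\infty dx\,\widetilde F^2+2a\int_0^\infty dx\int_0^xdy\,y\,(y^2E^2+3D^2).\label{rho}
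\end{equation}
By appendix B this equals $\sum w_iw_j(h_0+a\,r_1)$, with
\begin{equation}
r_1=A\Big[2(1-z)\Li(1-z)-2\zeta_2(1+z)+\frac{2zL}{1-z}-\frac{z(3+z^2)L^2}{(1-z)^2}\Big].\label{r1}
\end{equation}

Unlike $h_1$, this function can be deduced from the literature, and so it tests the method. For equal masses it gives the known factor $1-\frac{2\alpha_s}{3\pi}(1+\frac{\pi^2}3)$ [22]. For unequal masses the combination $r_1(A,A)+r_1(B,B)-2r_1(A,B)$, which describes a split doublet, is
\begin{equation}
-2\Big[A+B+2(A-B)\Li(1-z)+\frac{2ABL}{A-B}-\frac{B(3A^2+B^2)L^2}{(A-B)^2}\Big].
\end{equation}
This agrees with the zero-momentum limit of the two-loop self-energies of Djouadi and Gambino [23] for all $A/B$.

2. The bounds

Write $\delta g=\delta g_1+\delta g_2$ for the one-loop and two-loop parts. Let $\delta\rho$ be the top-sector shift of $\Delta\rho$ through two loops, and let $L_{\max}=\ln(\max_im_i^2/m_t^2)$. For any number of singlet partners with $m_i\ge m_t$, and for any mixing, $\delta g_1\ge0$ and
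\begin{align}
0\le-\delta g_2&\le\frac{\alpha_s}\pi\Big(L_{\max}+\frac72\Big)\delta g_1,\label{b1}\\
0\le\frac{\delta\rho}3-\delta g&\le\frac{\alpha_s}{2\pi}\,\delta g_1 .\label{b2}
\end{align}
The proof is in appendix C.

By Eq. (\ref{b1}), the gluon correction always reduces the one-loop effect. For $\alpha_s\le0.12$ it cannot reverse its sign unless a partner is heavier than $10^4$ TeV. The triangle term is also negative, so both top-sector terms in Eq. (\ref{Rb}) lower $R_b$.

Equation (\ref{b2}) contains no large logarithm. Although $\delta g$ and $\delta\rho$ each receive corrections near 20\%, the one-loop relation $\delta g=\delta\rho/3$ of Ref. [10] holds at two loops to within 2\% of $\delta g_1$. In particular, the vertex contribution to $R_b$ lies between $-0.26\,\delta\rho$ and zero. If the top sector contributes $\delta\rho<7\times10^{-4}$, for example, this contribution is no larger than about $1.8\times10^{-4}$ in magnitude.

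\vspace{.5cm}\noindent{\bf VI. Discussions and conclusions}

We have obtained the contribution of the top sector of the LH model to $R_b$ at order $\alpha_sG_Fm^2$, with its full dependence on the masses and the mixing. In the model with T-parity and universal T-odd fermion masses, Eq. (\ref{dg}) is the whole non-universal vertex correction at this order, and it holds to all orders in $v/f$. At the points of Table 1 the new term changes $R_b$ by between $2\times10^{-5}$ and $2\times10^{-4}$. This is below the present error, but it is comparable to or larger than the precision expected at a $Z$ factory [1].

Reference [2] found that $t$ and $T$ can raise or lower $R_b$. For $f=3$ TeV and $c=c'=1/\sqrt2$ it obtained the allowed range $0.38\le x_L\le0.84$. Its $t$--$T$ term is linear in $x_Lv/f$. Such a term cannot occur, because the mixing enters only through $w_T=s_L^2$, as the one-loop results of Refs. [6,8] also show. At $f=3$ TeV and $x_L=0.84$, Eq. (\ref{fx}) gives $\delta R_b=-2.0\times10^{-4}$ at one loop and $-1.2\times10^{-4}$ at two loops, and the shift vanishes as $x_L\to0$. The top sector therefore produces neither end of that range. The QCD correction is larger here than in Table 1 because at fixed $f$ and $x_L$ it also lowers the pole mass $M_T$.

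Three kinds of terms lie outside our calculation. The first are the terms of relative order $m_W^2/m_t^2$. At one loop they are known [8], they are comparable in size to the correction found here, and they should be added to Eq. (\ref{dg}) in a fit. We have not calculated their QCD corrections. The second are the two-loop terms of order $G_F^2m^4$, whose logarithms follow from Refs. [14,15]. The third is the term $\delta g^X$ of the model without T-parity, which limits the accuracy of a full prediction in that version. The bounds (\ref{b1}) and (\ref{b2}) refer to the top sector in the gaugeless limit and do not include these terms.

\newpage
\noindent{\bf Appendix A: The angular averages}

Let $x_>=\max(x,y)$ and $x_<=\min(x,y)$. The expansion of $1/q^2$ in four-dimensional spherical harmonics [17] gives
\begin{equation}
\Big\langle\frac1{q^2}\Big\rangle=\frac1{x_>},\qquad
\Big\langle\frac1{q^4}\Big\rangle=\frac1{x_>(x_>-x_<)},\qquad\langle q^2\rangle=x+y .
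\end{equation}
We substitute $2k\cdot l=x+y-q^2$ and $4(k\cdot q)(l\cdot q)=(x-y)^2-q^4$ to obtain
\begin{equation}
\Big\langle\frac\Omega{q^2}\Big\rangle=0,\qquad
\Big\langle\frac{xy-(k\cdot l)^2}{q^4}\Big\rangle=\frac{3x_<}{4x_>},\qquad
\Big\langle\frac{16(k\cdot l)^2-4xy}{q^2}\Big\rangle=\frac{4x_<^2}{x_>}.
\end{equation}
The radial measure is $\int_l=(16\pi^2)^{-1}\int y\,dy$.

\vspace{.5cm}\noindent{\bf Appendix B: The radial integrals}

Equations (\ref{master}) and (\ref{rho}) are bilinear in the $w_i$. We take the symmetrized coefficient of $w_iw_j$, with $A=m_i^2>B=m_j^2$. Equal masses follow by continuity. Define
\begin{equation}
P(x)=\frac1{(x+A)(x+B)},\qquad\ell_A=\ln\Big(1+\frac xA\Big),\qquad I_A=\int_0^\infty dx\,P\ell_A,
\end{equation}
and define $\ell_B$ and $I_B$ in the same way. Then $h_0=AB\int P\,dx$, and $D^2$ becomes $AB\,P(x)P(y)$.

The substitution $u=A/(x+A)$ and the identity $\Li(1-z)+\Li(1-1/z)=-L^2/2$ give
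\begin{equation}
I_A=\frac{\Li(1-z)}{A-B},\qquad I_B=\frac{\Li(1-z)+L^2/2}{A-B},\qquad
\int_0^\infty\frac{\ell_A\,dx}{x(x+A)}=\frac{\zeta_2}A.\label{IAB}
\end{equation}
By partial fractions, $\int dx\,P\ell_A/x=(\zeta_2/A-I_A)/B$. The inner integrals are
\begin{align}
\int_0^xyP\,dy&=\frac{A\ell_A-B\ell_B}{A-B},\qquad
\int_0^xy^2P\,dy=x-\frac{A^2\ell_A-B^2\ell_B}{A-B},\nonumber\\
\int_0^xy^3P\,dy&=\frac{x^2}2-(A+B)x+\frac{A^3\ell_A-B^3\ell_B}{A-B}.
\end{align}

By Eq. (\ref{Ft}), the $O(a)$ part of $\int\widetilde F^2dx$ contributes $-6AB(I_A+I_B)$. Adding the double integral in Eq. (\ref{master}) gives
\begin{equation}
h_1=-6AB(I_A+I_B)+3\Big[h_0+\frac{A+B}{A-B}(A^2I_A-B^2I_B)-\zeta_2(A+B)\Big].
\end{equation}
Inserting Eq. (\ref{IAB}) yields Eq. (\ref{h1}).

For the $\rho$ parameter, the coefficient of $w_iw_j$ in $\int_0^xy^3E^2dy$ is
\begin{equation}
\frac52AB\,P-\frac{A^2\ell_A}{x(x+A)}-\frac{B^2\ell_B}{x(x+B)}+P\,\frac{A^3\ell_A-B^3\ell_B}{A-B}.
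\end{equation}
Equation (\ref{rho}) then gives
\begin{align}
r_1={}&-3h_0-6AB(I_A+I_B)+6AB\,\frac{AI_A-BI_B}{A-B}\nonumber\\
&+2\Big[\frac52h_0-\zeta_2(A+B)+\frac{A^3I_A-B^3I_B}{A-B}\Big],
\end{align}
which reduces to Eq. (\ref{r1}).

\vspace{.5cm}\noindent{\bf Appendix C: Proof of the bounds}

Let $A\ge B\ge m_t^2$, $\xi=L/2$ and $p=L/(1-z)\ge1$, so that $h_0=Bp$. Equations (\ref{h1}) and (\ref{r1}) can be written as
\begin{align}
r_1-h_1&=\Big(\frac{\pi^2}3-2\Big)B+(A-B)U(z),\label{c1}\\
-h_1&=\pi^2B+3(A-B)U(z)+3B\big[(1+z)p^2-2\big],\label{c2}
\end{align}
where
\begin{equation}
U(z)=\zeta_2-\Li(1-z)+\frac{2z}{1-z}-\frac{zL}{(1-z)^2}-\frac{z^2(3-z)L^2}{2(1-z)^3}.
\end{equation}
We also define $W(z)=(h_0-B)/(A-B)=z(p-1)/(1-z)$. Both $U$ and $W$ vanish at $z=0$, and
\begin{equation}
U'(z)=\frac3{(1-z)^2}\Big(1-\frac{\xi^2}{\sinh^2\xi}\Big),\qquad
W'(z)=\frac2{(1-z)^2}(\xi\coth\xi-1).
\end{equation}
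Clearly $U'\ge0$. Put $\chi(\xi)=\xi\coth\xi-1$. The function $\chi/\xi^2=2\sum_{n\ge1}(\xi^2+n^2\pi^2)^{-1}$ is decreasing, so $\xi\chi'\le2\chi$. Therefore $1-\xi^2/\sinh^2\xi=\xi\chi'-\chi\le\chi$, which says that $U'\le\frac32W'$. Integrating from $z=0$ gives
\begin{equation}
0\le(A-B)U\le\tfrac32(h_0-B).\label{c3}
\end{equation}

Next, $\xi\coth\xi\ge1$ implies $p\ge2/(1+z)$, and hence $(1+z)p^2\ge2$. Using $L=(1-z)p$, we also have
\begin{equation}
(L+2)(p-1)-\big[(1+z)p^2-2\big]=p\,(1+z-2zp)\ge0,
\end{equation}
because $zp=\sqrt z\,\xi/\sinh\xi\le\sqrt z\le(1+z)/2$. Thus
\begin{equation}
0\le B\big[(1+z)p^2-2\big]\le(L+2)(h_0-B).\label{c4}
\end{equation}

Since $\sum w_iw_j=1$, the SM values can be subtracted from each pair $(i,j)$ separately. The pair contributes to $\delta g_1$ in proportion to
\begin{equation}
\Delta=(h_0-B)+(B-m_t^2),
\end{equation}
and both terms are non-negative. By Eqs. (\ref{c2}), (\ref{c3}) and (\ref{c4}), together with $\pi^2<21/2$,
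\begin{equation}
0\le-h_1-\pi^2m_t^2\le\Big(3L+\frac{21}2\Big)\Delta .
\end{equation}
By Eqs. (\ref{c1}) and (\ref{c3}), together with $0<\pi^2/3-2<3/2$,
\begin{equation}
0\le r_1-h_1-\Big(\frac{\pi^2}3-2\Big)m_t^2\le\frac32\Delta .
\end{equation}
We multiply these two inequalities by $a\,w_iw_j/(16\pi^2v^2)$, use $L\le L_{\max}$, and sum over $i$ and $j$. This gives Eqs. (\ref{b1}) and (\ref{b2}).

\newpage
\begin{thebibliography}{99}
\bibitem{1} FCC Collaboration, {\em Future Circular Collider Feasibility Study Report}, Vol. 1, arXiv:2505.00272.
\bibitem{2} C. Yue and W. Wang, hep-ph/0401214.
\bibitem{3} N. Arkani-Hamed, A. G. Cohen, E. Katz and A. E. Nelson, hep-ph/0206021.
\bibitem{4} T. Han, H. E. Logan, B. McElrath and L. T. Wang, {\em Phys. Rev. D}{\bf 67}(2003)095004.
\bibitem{5} H. C. Cheng and I. Low, {\em JHEP} {\bf 0408}(2004)061; I. Low, {\em JHEP} {\bf 0410}(2004)067.
\bibitem{6} J. Hubisz, P. Meade, A. Noble and M. Perelstein, hep-ph/0506042.
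\bibitem{7} X. F. Han, arXiv:0908.2572; B. Yang, X. Wang and J. Han, arXiv:1103.2506.
\bibitem{8} P. Bamert, C. P. Burgess, J. M. Cline, D. London and E. Nardi, {\em Phys. Rev. D}{\bf 54}(1996)4275; S. Dawson and E. Furlan, arXiv:1205.4733.
\bibitem{9} J. Brod and M. Gorbahn, arXiv:1903.05116.
\bibitem{10} C. Grojean, O. Matsedonskyi and G. Panico, arXiv:1306.4655, and references therein.
\bibitem{11} A. J. Buras, A. Poschenrieder, S. Uhlig and W. A. Bardeen, hep-ph/0607189.
\bibitem{12} J. Fleischer, O. V. Tarasov, F. Jegerlehner and P. Raczka, {\em Phys. Lett. B}{\bf 293}(1992)437; G. Buchalla and A. J. Buras, {\em Nucl. Phys. B}{\bf 398}(1993)285; G. Degrassi, {\em Nucl. Phys. B}{\bf 407}(1993)271; K. G. Chetyrkin, A. Kwiatkowski and M. Steinhauser, {\em Mod. Phys. Lett. A}{\bf 8}(1993)2785.
\bibitem{13} C. Bobeth, A. J. Buras, F. Kr\"uger and J. Urban, {\em Nucl. Phys. B}{\bf 630}(2002)87.
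\bibitem{14} L. Born, J. Fuentes-Mart\'in, S. Kvedarait\.e and A. E. Thomsen, arXiv:2601.19974.
\bibitem{15} U. Haisch and B. A. Stefanek, arXiv:2608.10064; L. Mantani, P. Olgoso and A. N. Rossia, arXiv:2604.16599.
\bibitem{16} R. Barbieri, M. Beccaria, P. Ciafaloni, G. Curci and A. Vicer\'e, {\em Phys. Lett. B}{\bf 288}(1992)95.
\bibitem{17} J. L. Rosner, {\em Ann. Phys.} {\bf 44}(1967)11.
\bibitem{18} T. Maskawa and H. Nakajima, {\em Prog. Theor. Phys.} {\bf 52}(1974)1326.
\bibitem{19} Y. Fischer et al. (Gfitter Group), arXiv:2607.09861.
\bibitem{20} G. Marandella, C. Schappacher and A. Strumia, {\em Phys. Rev. D}{\bf 72}(2005)035014.
\bibitem{21} B. A. Kniehl and J. H. K\"uhn, {\em Phys. Lett. B}{\bf 224}(1989)229; {\em Nucl. Phys. B}{\bf 329}(1990)547.
\bibitem{22} A. Djouadi and C. Verzegnassi, {\em Phys. Lett. B}{\bf 195}(1987)265.
\bibitem{23} A. Djouadi and P. Gambino, hep-ph/9309298, Eq. (4.2).
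\end{thebibliography}
\end{document}
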